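\documentclass[aps,onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Dynamical Casimir Power and Vacuum-Induced Corrugation of Inspiraling Neutron Star Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how the graviton vacuum changes the energy loss of an inspiraling binary, at first order in $\hbar$ and leading order in the orbital velocity, for any masses and any eccentricity. We start from the tidal coupling of general relativity and let the orbit respond to the field. A closed-time-path integral gives the correction to the Peters--Mathews formula in terms of derivatives of the two classical tail enhancement functions. We prove that it has the same sign at every eccentricity: the vacuum fluctuations feed energy into the orbit. They also drive the radial oscillation of a nearly circular orbit to a thermal state with the universal occupation number $27/704$. The mean squared eccentricity therefore approaches $(379/352)\hbar/L$, where $L$ is the orbital angular momentum. In this state the binary creates $6579/45056\simeq0.146$ graviton pairs per e-fold of separation, independently of its masses, and we obtain the order-$\hbar$ shifts of its luminosity and mean coalescence time in closed form. For two neutron stars separated by $10^9$ m the Casimir power is $3\times10^{-35}$ eV/s. This is 35 orders of magnitude above the earlier estimate based on reflecting boundaries, and of the opposite sign.
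\end{abstract}

\maketitle

\section{Introduction}

Bodies coupled to a quantum field feel forces even when the field is in its ground state \cite{Casimir}. If the bodies accelerate, they also exchange energy with the field and create its quanta in pairs. This is the dynamical Casimir effect \cite{Moore,Fulling,Dodonov}. For mirrors, both phenomena follow from a path integral in which the field is integrated out along a prescribed motion of the boundaries \cite{Golestanian}.

Wang \cite{Wang} carried this method over to a neutron star (NS) binary with a separation of $10^9$ m. The gravitons were represented by a scalar field on the orbital plane that vanishes on the two stars. A qualitative analysis then gave a friction that speeds up the orbital decay and dissipates about $10^{-70}$ eV/s. Other studies have treated the creation of photons and matter quanta by the metric of a binary \cite{Birula,Rahvar,Franchino}, and the squeezing of gravitons by orbiting masses \cite{Kanno,Das}. In these calculations too the orbit is prescribed. Virtual gravitons are known to correct the Newtonian potential by a relative amount of order $G\hbar/c^3a^2$ at separation $a$ \cite{Donoghue}.

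Several tools exist for a system that responds to the field. Master and Langevin equations for masses coupled to gravitons were derived by Haba and Kleinert \cite{Haba} and developed for free and harmonically bound masses \cite{Parikh,Angeli}. The diffusion of a Kepler orbit under classical random tides is described in Refs. \cite{Blas,Caputo}. Graviton transition rates between hydrogenic levels are known \cite{Fischer,Savvidy}, and Fischer \cite{Fischer} showed that they reproduce the classical luminosity of a circular orbit. We also borrow two ideas from electrodynamics. One is the orbit-averaged treatment of the Kepler problem in a zero-point field \cite{Marshall}. The other is the balance between quantum excitation and radiation damping in storage rings \cite{Sands,Sokolov}, with its description by an effective temperature \cite{Bell}. To our knowledge, neither the order-$\hbar$ correction to the gravitational inspiral nor the quantum state in which circularization ends has been obtained.

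In this paper we derive both. A NS is almost transparent to gravitational waves much longer than its radius, so we impose no boundary condition on the stars. We use instead the coupling that general relativity assigns to a slowly moving bound source \cite{Goldberger},
\begin{equation}
H_{\rm int}=\frac12Q_{ij}\mathcal{E}_{ij},\qquad
Q_{ij}=\mu\Big(r_ir_j-\frac13r^2\delta_{ij}\Big),\qquad
\mathcal{E}_{ij}=-\frac12\ddot h_{ij}.\label{coupling}
\end{equation}
Here $\vec r$ is the separation, $\mu$ is the reduced mass, and $h_{ij}$ is the transverse-traceless field at the center of mass. For total mass $M$ and semimajor axis $a$, the scales of the problem are
\begin{equation}
\Omega=\sqrt{\frac{GM}{a^3}},\qquad N=\mu\sqrt{GMa},\qquad
\tau=\frac{5c^5a^4}{256G^3\mu M^2},\qquad
P_0=\frac{32G\mu^2a^4\Omega^6}{5c^5}=\frac{N\Omega}{8\tau}.\label{scales}
\end{equation}
These are the orbital frequency, the orbital action, and the coalescence time and luminosity of a circular orbit \cite{PM,Peters}.

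The response of the orbit turns out to give a power of order $P_0\hbar/N\sim\hbar\Omega/\tau$. This is parametrically larger than the effects mentioned above. With $v=a\Omega$, the correction to the potential is smaller than $\hbar/N$ by the factor $(\mu/M)(v/c)^3$. Pair creation by the field of a prescribed quadrupole has a power of order $\hbar G^2Q^2\Omega^8/c^{10}$, which is smaller by $(\mu/M)(v/c)^5$. Throughout, the stars are nonspinning point masses, the incoming field is in its vacuum state, and the orbit changes little in one period. We calculate the term linear in $\hbar$ at leading order in $v/c$.

Section II derives the quantum evolution equation of the orbit and obtains the Casimir power, with its sign, at arbitrary eccentricity. Section III treats nearly circular orbits, their stationary radial state and the graviton pairs that they emit. Section IV summarizes the results. The inequality that fixes the sign is proved in the Appendix.

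\section{Path-Integral Calculation of the Casimir Power of an Inspiraling Orbit}

The action of the binary and the radiation field is
\begin{equation}
S=\int dt\Big[\frac{\mu}{2}\dot{\vec r}^{\,2}+\frac{GM\mu}{r}-\frac12Q_{ij}\mathcal{E}_{ij}\Big]
+\frac{c^2}{64\pi G}\int dt\,d^3X\,\big[\dot h_{ij}^2-c^2(\nabla h_{ij})^2\big].
\end{equation}
Let $\Pi$ be the projector on symmetric trace-free tensors. The sum over graviton polarizations, averaged over directions, equals $\frac25\Pi$. The mode expansion of $h_{ij}$ therefore gives
\begin{equation}
\langle0|\mathcal{E}_{ij}(t)\mathcal{E}_{i'j'}(0)|0\rangle
=\Pi_{ij,i'j'}\frac{4G\hbar}{5\pi c^5}\int_0^\infty d\omega\,\omega^5\ee^{-i\omega t}.
\end{equation}
The commutator is $(8iG\hbar/5c^5)\delta^{(5)}(t)\,\Pi$, and the symmetrized correlator is $C(t)\Pi$, where
\begin{equation}
C(t)=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\tilde C(\omega)\ee^{-i\omega t},\qquad
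\tilde C(\omega)=\frac{4G\hbar}{5c^5}|\omega|^5.\label{noise}
\end{equation}
Expectation values are generated by a path integral over a forward history $\vec r_+$ and a backward history $\vec r_-$ \cite{Feynman}. The integral over the field is Gaussian. With $Q^{\Delta}=Q(\vec r_+)-Q(\vec r_-)$ and $\bar Q=[Q(\vec r_+)+Q(\vec r_-)]/2$, it leaves the influence action \cite{Haba,Galley}
\begin{equation}
S_{\rm IF}=-\frac{G}{5c^5}\int dt\,Q^{\Delta}_{ij}\frac{d^5\bar Q_{ij}}{dt^5}
+\frac{i}{8\hbar}\iint dt\,dt'\,Q^{\Delta}_{ij}(t)C(t-t')Q^{\Delta}_{ij}(t').
\end{equation}
Local conservative terms that are independent of $\hbar$ belong to the classical post-Newtonian dynamics and have been omitted.

Put $\vec r_\pm=\vec r\pm\hbar\vec\rho/2$. In the exponent of the path integral, the terms linear in $\vec\rho$ are of order $\hbar^0$, the term containing $C$ is of order $\hbar$, and all remaining terms are $O(\hbar^2)$. We write the term containing $C$ as an average over a Gaussian tensor $\xi_{ij}$ with covariance $C\,\Pi$. The integral over $\vec\rho$ then imposes
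\begin{equation}
\ddot r_i=-\frac{GM}{r^3}r_i-r_j\Big[\frac{2G}{5c^5}\frac{d^5Q_{ij}}{dt^5}+\xi_{ij}\Big].\label{langevin}
\end{equation}
With initial data weighted by the Wigner function, Eq. (\ref{langevin}) gives the mean values of smooth Weyl-ordered observables through order $\hbar$. It does not require the energy levels of the binary to be resolved, so it applies to macroscopic stars.

The high-frequency part of $\xi_{ij}$ produces a bounded jitter. Even if all modes up to $\omega\sim c/a$ are kept, the jitter is $\delta v^2\sim G\hbar/ca^2$. Thus $\delta v^2/v^2$ is smaller than $\hbar/N$ by $(\mu/M)(v/c)$, and only the resonant modes matter at our order.

To average over the orbit we use the action $N$ and the angular momentum $L$. Their conjugate angles are the mean anomaly $\ell$ and the argument of periastron $\varpi$. The energy and the eccentricity $e$ are given by
\begin{equation}
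E=-\frac{G^2M^2\mu^3}{2N^2},\qquad \frac{dE}{dN}=\Omega,\qquad
\beta\equiv\frac LN=\sqrt{1-x},\qquad x\equiv e^2 .
\end{equation}
In terms of orthonormal tensors $T^m_{ij}$ attached to the orbital plane,
\begin{equation}
Q_{ij}=\sum_{k\in\mathbb Z}\ \sum_{m=0,\pm2}q_{km}(N,L)\,\ee^{i(k\ell+m\varpi)}\,T^m_{ij}.\label{fourier}
\end{equation}
For $k\ge1$ we define
\begin{equation}
W_{km}=\frac{2G}{5c^5}(k\Omega)^5|q_{km}|^2\equiv\frac{P_0\,g_{km}(e)}{k\Omega},\qquad
\partial_{km}=k\,\partial_N+m\,\partial_L .
\end{equation}
Thus $P_0g_{km}$ is the classical power in the harmonic $(k,m)$. Unless indicated otherwise, sums below run over $k\ge1$ and $m=0,\pm2$.

A function $F(N,L)$ changes at the rate $\frac12\{F,Q_{ij}\}$ contracted with the square bracket in Eq. (\ref{langevin}). The Poisson bracket multiplies each term of Eq. (\ref{fourier}) by $-i\partial_{km}F$. The radiation reaction therefore contributes $-\sum W_{km}\partial_{km}F$ to the orbit average of $\dot F$.

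The noise contributes at second order, through the orbit average of
\begin{equation}
\frac14\int_0^\infty dt\,C(t)\,\big\{\{F,Q_{ij}(t)\},Q_{ij}(0)\big\}.
\end{equation}
This average is invariant under rotations, so it depends only on $N$ and $L$. To find it, multiply by a compactly supported test function $\Phi(N,L)$, integrate over phase space, and move the outer bracket onto $\Phi$. The angular integrals pair $(k,m)$ with $(-k,-m)$, and the integral over $L_z$ gives a factor $2L$. Up to the volume of the angles, the result is
\begin{equation}
-\frac14\int 2L\,dN\,dL\sum\tilde C(k\Omega)|q_{km}|^2\,\partial_{km}F\,\partial_{km}\Phi
=-\frac{\hbar}{2}\int 2L\,dN\,dL\sum W_{km}\,\partial_{km}F\,\partial_{km}\Phi .
\end{equation}
The static harmonics drop out because $\tilde C(0)=0$. An integration by parts now gives the evolution equation
\begin{equation}
\frac{d\langle F\rangle}{dt}=\sum\Big\langle-W_{km}\,\partial_{km}F
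+\frac{\hbar}{2L}\,\partial_{km}\big(L\,W_{km}\,\partial_{km}F\big)\Big\rangle.\label{kinetic}
\end{equation}
At $\hbar=0$ it reduces to the equations of Peters \cite{Peters}.

The weights $g_{km}$ are known. Let $\phi$ be the true anomaly, let $z=(r/a)\ee^{i\phi}$, and write $z^2=\sum_{k\in\mathbb Z}Z_k\ee^{ik\ell}$. With $J=J_k(ke)$ and $K=eJ_k'(ke)$, the Fourier coefficients of $|z|^2$ are $-2J/k^2$, and the result of Peters and Mathews \cite{PM}, resolved in $m$, reads
\begin{equation}
g_{k0}=\frac{k^2J^2}{24},\qquad g_{k,\pm2}=\frac{k^6Z_{\pm k}^2}{64},\qquad
Z_{\pm k}=\frac{4}{k^2x}\Big[k\beta^2K-\Big(1-\frac x2\Big)J\pm\beta\,(k\beta^2J-K)\Big].\label{weights}
\end{equation}
Two moments of these weights are needed,
\begin{equation}
\varphi=\frac12\sum k\,g_{km}\equiv\frac{U(x)}{\beta^{10}},\qquad
\tilde\varphi=\frac12\sum m\,g_{km}\equiv\frac{\tilde U(x)}{\beta^{7}}.
\end{equation}
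They are the eccentricity enhancement functions of the classical tail terms in the fluxes of energy and angular momentum \cite{Blanchet,Rieth}.

We now take $F=E$ in Eq. (\ref{kinetic}). Since $\partial_{km}E=k\Omega$,
\begin{equation}
\frac{d\langle E\rangle}{dt}=\big\langle-P_{\rm PM}+P_{\rm Cas}\big\rangle,\qquad
P_{\rm PM}=\frac{P_0}{\beta^7}\Big(1+\frac{73}{24}x+\frac{37}{96}x^2\Big),\qquad
P_{\rm Cas}=\frac{\hbar}{L}\big[\partial_N(LP_0\varphi)+\partial_L(LP_0\tilde\varphi)\big].\label{balance}
\end{equation}
We call $P_{\rm Cas}$ the Casimir power. It is the whole order-$\hbar$ correction to the Peters--Mathews formula at given energy and angular momentum. Using $P_0\propto N^{-10}$ and $\partial_\beta=-2\beta\partial_x$, we obtain
\begin{equation}
P_{\rm Cas}=\frac{\hbar\Omega}{8\tau}\,\frac{V(e^2)}{(1-e^2)^4},\qquad
V(x)=2U'-6\tilde U-2(1-x)\tilde U' .\label{main}
\end{equation}

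The sign of $V$ is not evident, because different harmonics contribute with different signs. To determine it, we separate the parts of $U$ and $\tilde U$ that are sums over all integer $k$,
\begin{eqnarray}
U&=&U_c+\beta^{10}\sum_{k\ge1}k\Big(g_{k,-2}+\frac12g_{k0}\Big),\qquad
U_c=\frac{\beta^{10}}{128}\sum_{k\in\mathbb Z}k^7Z_k^2,\nonumber\\
\tilde U&=&\tilde U_c-2\beta^7\sum_{k\ge1}g_{k,-2},\qquad
\tilde U_c=\frac{\beta^7}{64}\sum_{k\in\mathbb Z}k^6Z_k^2.\label{split}
\end{eqnarray}
Put $w=1+e\cos\phi$ and $\sigma=e\sin\phi$. From $z=\beta^2\ee^{i\phi}/w$ and $\partial_\ell=\beta^{-3}w^2\partial_\phi$ we find
\begin{equation}
f\equiv\beta^5\partial_\ell^3z^2=-2w^2\ee^{2i\phi}(\sigma+4iw),\qquad
p\equiv\beta^5\partial_\ell^3|z|^2=-2w^2\sigma .\label{fp}
\end{equation}
Parseval's identity turns $U_c$ and $\tilde U_c$ into uniform averages over $\phi$,
\begin{eqnarray}
U_c&=&\frac{\langle\mathrm{Im}\,f^*\partial_\phi f\rangle_\phi}{128}
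=\frac{\langle14w^6+2w^5-w^4\sigma^2\rangle_\phi}{16}
=1+\frac{229}{32}x+\frac{327}{64}x^2+\frac{69}{256}x^3,\nonumber\\
\tilde U_c&=&\frac{\langle|f|^2/w^2\rangle_\phi}{64}
=\Big\langle w^4+\frac{w^2\sigma^2}{16}\Big\rangle_\phi=1+\frac{97}{32}x+\frac{49}{128}x^2 .
\end{eqnarray}
Their contribution to $V$ is
\begin{equation}
V_c(x)=\frac94+\frac{217}{32}x+\frac{109}{128}x^2 .
\end{equation}
In the Appendix we prove that the other terms of Eq. (\ref{split}) satisfy
\begin{equation}
|V(x)-V_c(x)|<1+6x+\frac34x^2,\qquad0\le x<1.\label{bound}
\end{equation}
It follows that $V>5/4$, that is,
\begin{equation}
P_{\rm Cas}>\frac{5}{32}\,\frac{\hbar\Omega}{\tau\,(1-e^2)^4}>0\qquad\text{for all }0\le e<1 .\label{sign}
\end{equation}
At every eccentricity the binary loses energy more slowly than a classical binary with the same $E$ and $L$. The vacuum term is a gain, and it cannot be represented by the positive viscosity introduced in Ref. \cite{Wang}.

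For small $e$, the only weights that are not $O(x^2)$ are
\begin{equation}
g_{22}\simeq1-5x,\qquad g_{12}\simeq\frac{9}{64}x,\qquad g_{10}\simeq\frac{x}{96},\qquad g_{32}\simeq\frac{729}{64}x .\label{smalle}
\end{equation}
Hence $V(0)=\frac94+\frac1{96}=\frac{217}{96}$, and at given energy
\begin{equation}
-\frac{d\langle E\rangle}{dt}\simeq P_0\Big[1+\frac{157}{24}\langle e^2\rangle-\frac{217}{96}\frac{\hbar}{N}\Big].\label{nearcirc}
\end{equation}

Equation (\ref{nearcirc}) can be checked without the Langevin equation, by applying the golden rule to exact Kepler eigenstates. The circular state $(n,l=n-1)$ can emit a quadrupole graviton only by going to $l'=n-3$, with $n'=n-2$ or $n'=n-1$. The angular factor for both transitions is $l(l-1)/(4l^2-1)\simeq\frac14(1-1/n)$. In Bohr units, where $a=n^2$, the elementary radial integrals are
\begin{eqnarray}
|\langle n-2|r^2|n\rangle|^2&=&\frac{(2n)!}{(2n-4)!}\frac{(n-2)^4}{16}\Big[1-\frac{1}{(n-1)^2}\Big]^{2n+1}\simeq n^8\Big(1-\frac{13}{n}\Big),\nonumber\\
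|\langle n-1|r^2|n\rangle|^2&=&\frac{(2n)!}{(2n-4)!}\frac{(n-1)^3(3n-1)^2}{2(2n-1)^2}\Big[1-\frac{1}{(2n-1)^2}\Big]^{2n+1}\simeq18n^7 .
\end{eqnarray}
The transition frequencies are $2\Omega(1+3/n)$ and $\Omega$ to the required accuracy. Adding the two powers $(2G/5c^5)\omega^6|\langle Q_{ij}\rangle|^2$ gives
\begin{equation}
\frac{P}{P_0}\simeq\frac1{64}\Big(1-\frac1n\Big)\Big[64\Big(1+\frac{18}{n}\Big)\Big(1-\frac{13}{n}\Big)+\frac{18}{n}\Big]\simeq1+\frac{137}{32n}.
\end{equation}
This state has $N=n\hbar$ and $L\simeq(n-\frac12)\hbar$, so that $e^2\simeq1/n$. Equation (\ref{nearcirc}) then predicts the coefficient $\frac{157}{24}-\frac{217}{96}=\frac{137}{32}$, in exact agreement.

\section{Vacuum-Corrugated Circular Orbit}

Classically, radiation reaction drives the eccentricity to zero. To see where the quantum evolution ends, we use the canonical pairs $(\lambda=\ell+\varpi,\,N)$ and $(-\varpi,\,I=N-L)$, and consider states with $I=O(\hbar)$. The radial corrugation of the orbit is then an oscillator,
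\begin{equation}
\alpha=\sqrt{I/\hbar}\;\ee^{i\varpi},\qquad[\alpha,\alpha^\dagger]=1,\qquad
I=\hbar\Big(\alpha^\dagger\alpha+\frac12\Big),\qquad e^2\simeq\frac{2I}{N}.
\end{equation}
We measure time by $s=\frac12\ln(a_i/a)$, where $a_i$ is the initial separation, so that $ds=dt/8\tau$.

In Eq. (\ref{coupling}), the creation of a graviton of frequency $k\Omega$ and azimuthal number $m$ is accompanied by the factor $q_{km}^*\ee^{-ik\lambda}\ee^{i(k-m)\varpi}$. The harmonic $(2,2)$, which drives the inspiral, does not change $I$. The harmonics $(3,2)$ and $(1,0)$ are proportional to $\alpha$, and the harmonic $(1,2)$ is proportional to $\alpha^\dagger$. All others are of higher order in $\hbar/N$. By Eq. (\ref{smalle}), the three side harmonics have $W_{km}=\gamma_{km}I/8\tau$, with
\begin{equation}
\gamma_{32}=\frac{729}{96},\qquad\gamma_{10}=\frac{2}{96},\qquad\gamma_{12}=\frac{27}{96}.
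\end{equation}

The field modes that resonate with these three harmonics differ in frequency or in $m$. They therefore act as independent vacuum inputs, with $[b_{km}(s),b_{km}^\dagger(s')]=\delta(s-s')$. After constant phases are absorbed into the $b_{km}$, the resonant part of the coupling is
\begin{equation}
H_{\rm res}\,dt=i\hbar\big[\sqrt{\gamma_{32}}\,b_{32}^\dagger\alpha+\sqrt{\gamma_{10}}\,b_{10}^\dagger\alpha
+\sqrt{\gamma_{12}}\,b_{12}^\dagger\alpha^\dagger-\mathrm{h.c.}\big]\,ds .\label{hres}
\end{equation}
Its normalization is fixed by the emission rates $W_{km}/\hbar$. The last term creates a graviton together with a radial quantum, and the rotation of the binary supplies the energy. This Hamiltonian is quadratic, and its Heisenberg equation is \cite{Gardiner}
\begin{equation}
\frac{d\alpha}{ds}=-\frac{\kappa}{2}\alpha-\sqrt{\gamma_{32}}\,b_{32}-\sqrt{\gamma_{10}}\,b_{10}+\sqrt{\gamma_{12}}\,b_{12}^\dagger,
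\qquad\kappa=\gamma_{32}+\gamma_{10}-\gamma_{12}=\frac{22}{3}.\label{heis}
\end{equation}
For $n_r=\alpha^\dagger\alpha$ it gives $d\langle n_r\rangle/ds=\gamma_{12}-\kappa\langle n_r\rangle$. The same equation follows from Eq. (\ref{kinetic}) with $F=I$.

The solution of Eq. (\ref{heis}) is $\ee^{-\kappa s/2}\alpha(0)$ plus a linear combination of vacuum inputs. That combination is Gaussian and has no preferred phase. Every initial state of the oscillator therefore relaxes to the same thermal state,
\begin{equation}
\mathrm{Prob}(n_r)=\frac{704}{731}\Big(\frac{27}{731}\Big)^{n_r},\qquad
\bar n_r=\frac{\gamma_{12}}{\kappa}=\frac{27}{704},\qquad
k_BT_{\rm eff}=\frac{\hbar\Omega}{\ln(731/27)} .\label{thermal}
\end{equation}
The eccentricity evolves as
\begin{equation}
\langle e^2\rangle=\frac{379}{352}\frac{\hbar}{N}
+\Big(\langle e^2\rangle_i-\frac{379}{352}\frac{\hbar}{N_i}\Big)\Big(\frac{a}{a_i}\Big)^{19/6}.\label{floor}
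\end{equation}
The second term is the classical circularization law \cite{Peters}. The first term, in which $N\simeq L$, grows as the orbit shrinks. It exceeds the ground-state value $\hbar/N$ by the factor $379/352$.

This excess is sustained by dynamical Casimir radiation. Equation (\ref{hres}) conserves the number of $(1,2)$ gravitons minus the total number of radial quanta, $(3,2)$ gravitons and $(1,0)$ gravitons. Each $(1,2)$ graviton is thus paired with a second graviton, which is emitted when the radial quantum decays. In the state (\ref{thermal}) the outgoing fluxes per unit $s$ are $\gamma_{12}(\bar n_r+1)$, $\gamma_{32}\bar n_r$ and $\gamma_{10}\bar n_r$, and the first equals the sum of the other two. The mean number of pairs is
\begin{equation}
\mathcal N_{\rm pair}=\gamma_{12}(\bar n_r+1)\,s=\frac{6579}{45056}\ln\frac{a_i}{a}\simeq0.146\,\ln\frac{a_i}{a}.\label{pairs}
\end{equation}
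A fraction $729/731$ of the pairs have frequencies $(\Omega,3\Omega)$, and a fraction $2/731$ have $(\Omega,\Omega)$, with $\Omega$ taken at the time of each emission. The mean field in these three channels vanishes, and a prescribed circular orbit would not radiate into them. The coefficient in Eq. (\ref{pairs}) is independent of the masses and of $G$, $c$ and $\hbar$.

Inserting the stationary eccentricity into Eq. (\ref{nearcirc}), we obtain the luminosity of a fully circularized binary of given energy,
\begin{equation}
-\frac{d\langle E\rangle}{dt}=P_0\Big(1+\frac{13469}{2816}\frac{\hbar}{N}\Big)
=P_0+\frac{13469}{22528}\frac{\hbar\Omega}{\tau}.\label{lumi}
\end{equation}
It lies above $P_0$ although $P_{\rm Cas}>0$, because the radiation from the residual eccentricity outweighs the gain from the vacuum.

The mean duration of the inspiral also depends on the diffusion of $N$. Take $F=\tau(N)\propto N^8$ in Eq. (\ref{kinetic}). Then $W_{km}\partial_{km}\tau=g_{km}$, so the calculation is the same as for the energy, without the factor $P_0\propto N^{-10}$. Removing that factor adds $10\hbar\varphi/N$, and $\varphi(0)=1$. In the stationary state this gives
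\begin{equation}
\frac{d\langle\tau\rangle}{dt}=-1+\Big(10-\frac{13469}{2816}\Big)\frac{\hbar}{N}=-1+\frac{14691}{2816}\frac{\hbar}{N}.
\end{equation}
We integrate until the separation is much smaller than $a_i$. In the last term the classical inspiral suffices, for which $\int dt/N=8\tau_i/7N_i$. The mean coalescence time is
\begin{equation}
\langle t_{\rm coal}\rangle=\tau_i\Big(1+\frac{14691}{2464}\frac{\hbar}{N_i}\Big).\label{time}
\end{equation}
On average, the quantum corrections delay the coalescence.

Consider now the system of Ref. \cite{Wang}, with $a=10^9$ m, and take both masses to be $1.4M_\odot$. Then $\Omega=6.1\times10^{-4}\,\mathrm{s}^{-1}$, $\tau=3.7\times10^{15}$ s, $\hbar/N=1.2\times10^{-79}$ and $v/c=2\times10^{-3}$, so the expansions are well controlled. At small eccentricity,
\begin{equation}
P_{\rm Cas}=\frac{217}{768}\frac{\hbar\Omega}{\tau}=3.1\times10^{-35}\ \mathrm{eV/s},
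\end{equation}
and the excess luminosity in Eq. (\ref{lumi}) is $6.5\times10^{-35}$ eV/s. Both are more than 35 orders of magnitude above the estimate of $10^{-70}$ eV/s. The parameter $\hbar/N$ exceeds $G\hbar/c^3a^2$ by a factor of $5\times10^8$. By Eq. (\ref{pairs}), a circularized binary emits on average one Casimir pair while it shrinks from $10^9$ m to $10^6$ m.

\section{Summary}

We have calculated the dynamical gravitational Casimir effect of an inspiraling binary from the tidal coupling of general relativity, with the orbit treated as a quantum system. The Casimir power is given for all masses and eccentricities by Eq. (\ref{main}), which has no adjustable parameter. By Eq. (\ref{sign}) it always adds energy to the orbit. Its small-eccentricity limit agrees with an independent calculation from exact Kepler wave functions.

Circularization ends in the thermal state (\ref{thermal}). The residual eccentricity, the number of graviton pairs, the luminosity and the mean coalescence time in that state are given by Eqs. (\ref{floor}), (\ref{pairs}), (\ref{lumi}) and (\ref{time}), each with a universal rational coefficient.

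These results are the leading terms in $v/c$ at order $\hbar$; their post-Newtonian corrections have not been calculated here. They describe an isolated binary in the graviton vacuum. Observed binaries have classical eccentricities and environmental perturbations that are vastly larger, so the effects remain far below any foreseeable sensitivity.

\appendix

\section{Bound on the Remaining Harmonics}

We prove Eq. (\ref{bound}) for $0<e<1$. At $e=0$ it holds because $V-V_c=1/96$. The Fourier coefficients decay exponentially for $e<1$, so all sums may be differentiated term by term. By Eqs. (\ref{main}) and (\ref{split}), $V-V_c=R_1+R_2+R_3$, where
\begin{equation}
R_1=\partial_x\Big(\beta^{10}\sum_kk\,g_{k0}\Big),\qquad
R_2=2\,\partial_x\Big(\beta^{10}\sum_kk\,g_{k,-2}\Big),\qquad
R_3=4\beta^8\,\partial_x\Big(\beta\sum_kg_{k,-2}\Big).
\end{equation}
We use the sums $S_\nu=\sum_{k\ge1}k^\nu J_k^2(ke)$. Parseval's identity for the second, third and fourth $\ell$ derivatives of $|z|^2$ gives the standard values (see also Ref. \cite{PM})
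\begin{equation}
S_0=\frac{1-\beta}{2\beta}\le\frac{x}{2\beta},\qquad
S_2=\frac{x(4+x)}{16\beta^7}\le\frac{5x}{16\beta^7},\qquad
S_4=\frac{x(64+592x+472x^2+27x^3)}{256\beta^{13}}\le\frac{1155x}{256\beta^{13}}.
\end{equation}
The Cauchy--Schwarz inequality then gives $S_1\le\sqrt{5/32}\;x/\beta^4$.

\emph{The counter-rotating harmonics.} Define
\begin{equation}
B=K-\beta J,\qquad A=\frac x2J-\beta(1+k\beta)B .
\end{equation}
Equation (\ref{weights}) becomes $g_{k,-2}=k^2A^2/4x^2$. Let $D=e\,\partial_e$. Bessel's equation gives $DJ=kK$ and $DK=k\beta^2J$, and hence
\begin{equation}
DB=-k\beta B+\frac x\beta J,\qquad DA=-k\beta A+\frac{x(5k\beta+2)}{2\beta}B .\label{odes}
\end{equation}
Both $A$ and $B$ vanish at $e=0$, and $J>0$ for $0<e<1$. The integrating factor $\exp(k\int\beta\,de/e)$ therefore shows first that $B\ge0$, and then that $A\ge0$.

The inequality $A\ge0$ means $B\le xJ/[2\beta(1+k\beta)]$. The last term of Eq. (\ref{odes}) thus lies between $0$ and $5x^2J/4\beta^2$. Since $K\ge\beta J$, we obtain
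\begin{equation}
D\Big(\frac AJ\Big)\le-2k\beta\Big(\frac AJ-\frac{5x^2}{8k\beta^3}\Big).
\end{equation}
The function $5x^2/8k\beta^3$ increases with $e$, and $A/J\to0$ as $e\to0$. Therefore $A/J$ cannot cross this function, and $A\le5x^2J/8k\beta^3$. The two terms of $DA$ have opposite signs, so $|DA|\le5x^2J/4\beta^2$. Consequently
\begin{equation}
g_{k,-2}\le\bar g_k\equiv\frac{25x^2J^2}{256\beta^6},\qquad|Dg_{k,-2}|\le4(1+k\beta)\,\bar g_k .\label{retro}
\end{equation}
Since $R_3=(2\beta^9/x)\sum_k(Dg_{k,-2}-x\beta^{-2}g_{k,-2})$ and $4+x/\beta^2\le4/\beta^2$,
\begin{equation}
|R_3|\le\frac{25x\beta^3}{128}\Big(4\beta S_1+\frac{4S_0}{\beta^2}\Big)
\le\frac{25x^2}{128}\Big(\sqrt{\frac52}+2\Big)<\frac34x^2 .\label{R3}
\end{equation}

\emph{A cancellation in $R_1$ and $R_2$.} A termwise bound on these two derivatives would diverge as $e\to1$. For a periodic function $F=\sum_{k\in\mathbb Z}F_k\ee^{ik\ell}$, let $\mathcal D[F]=\sum_{k<0}|k||F_k|^2$. The functions in Eq. (\ref{fp}) have $|p_{-k}|^2=96\beta^{10}g_{k0}$ and $|f_{-k}|^2=64\beta^{10}g_{k,-2}$, so
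\begin{equation}
R_1=\frac{\partial_e\mathcal D[p]}{192\,e},\qquad R_2=\frac{\partial_e\mathcal D[f]}{64\,e}.
\end{equation}
The Fourier coefficients of $\sin\ell\,\partial_\ell F$ are $\frac12[(k-1)F_{k-1}-(k+1)F_{k+1}]$. The sum $\mathrm{Re}\sum_{k<0}|k|F_k^*(\sin\ell\,\partial_\ell F)_k$ therefore telescopes to zero. This is the familiar M\"obius invariance of the Dirichlet integral. In $\partial_e\mathcal D[F]$ we may thus replace $\partial_eF|_\ell$ by
\begin{equation}
\delta F=\partial_eF|_\ell-\frac{3e}{\beta^2}\sin\ell\;\partial_\ell F=\partial_eF|_\phi-Y\partial_\phi F,\qquad
Y=\frac{w^2}{\beta^3}\Big(\partial_e\ell|_\phi+\frac{3e}{\beta^2}\sin\ell\Big).
\end{equation}
From $\ell=\beta^3\int_0^\phi d\phi'/w(\phi')^2$ and $w=\beta^2/|z|$,
\begin{equation}
wY=-2\int_0^\phi\Big[\frac{w(\phi)}{w(\phi')}\Big]^3\cos\phi'\,d\phi'-\frac{3e\beta\,(\ell-\sin\ell)}{|z|^3}.\label{wY}
\end{equation}

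This expression is odd in $\phi$, so we take $0\le\phi\le\pi$. There $w$ decreases, and the first term has modulus at most $2$. For the second term, write the eccentric anomaly as $\pi-\theta$, so that $|z|=1+e\cos\theta$ and $\ell=\pi-\theta-e\sin\theta$. Then
\begin{equation}
\pi|z|-(1+e)\ell=(1-e)(\theta-e\sin\theta)+e\big[2(\theta+\sin\theta)-\pi(1-\cos\theta)\big].
\end{equation}
The square bracket vanishes at $\theta=0$ and $\theta=\pi$, and its derivative changes sign once, from positive to negative. Both terms on the right are therefore nonnegative, and $\ell/|z|\le\pi/(1+e)$. With $\ell-\sin\ell\le\ell^3/6$, the second term of Eq. (\ref{wY}) has modulus at most $\pi^3e/[2(1+e)^3]\le2\pi^3/27<2.3$. Hence $|wY|<4.3$ for all $e$.

Let $\|\cdot\|$ denote the root mean square over $\phi$, and let $\partial_e$ act on $p$ and $f$ at fixed $\phi$ from here on. We have
\begin{equation}
|\partial_e\mathcal D[F]|\le2\Big(\sum_{k<0}k^2|F_k|^2\Big)^{1/2}\Big(\sum_{k<0}|\delta F_k|^2\Big)^{1/2},\qquad
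\sum_{k\in\mathbb Z}|\delta F_k|^2=\beta^3\Big\|\frac{\delta F}{w}\Big\|^2,\label{CS}
\end{equation}
and
\begin{equation}
\Big\|\frac{\delta F}{w}\Big\|\le\Big\|\frac{\partial_eF}{w}\Big\|+4.3\,\Big\|\frac{\partial_\phi F}{w^2}\Big\| .
\end{equation}
Using Eq. (\ref{fp}) and $0\le\sigma^2/w\le2-w$, we find
\begin{align}
\partial_ep/w&=-2\sin\phi\,(1+3e\cos\phi), & \|\partial_ep/w\|&\le\sqrt{13/2},\nonumber\\
\partial_\phi p/w^2&=4\sigma^2/w-2e\cos\phi, & \|\partial_\phi p/w^2\|&\le\sqrt{24}+\sqrt2,\nonumber\\
\partial_ef/w&=-2\ee^{2i\phi}\big[\sin\phi\,(1+3e\cos\phi)+12iw\cos\phi\big], & \|\partial_ef/w\|&\le\sqrt{1021/2},\nonumber\\
\partial_\phi f/w^2&=2\ee^{2i\phi}\big[7w+1+2\sigma^2/w+10i\sigma\big], & \|\partial_\phi f/w^2\|&\le\sqrt{650}.
\end{align}
Thus $\|\delta p/w\|<30$ and $\|\delta f/w\|<133$. The first factor in Eq. (\ref{CS}) is bounded by
\begin{equation}
\sum_{k<0}k^2|p_k|^2=4\beta^{10}S_4\le\frac{1155x}{64\beta^3},\qquad
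\sum_{k<0}k^2|f_k|^2\le\frac{25}{4}x^2\beta^4S_2\le\frac{125x^3}{64\beta^3},
\end{equation}
where the second inequality uses Eq. (\ref{retro}). Since $\delta p$ is real, its negative harmonics carry at most half of its squared norm. The powers of $\beta$ cancel in Eq. (\ref{CS}), and
\begin{equation}
|R_1|\le\frac{2}{192}\sqrt{\frac{1155}{64}}\;\frac{30}{\sqrt2}<1,\qquad
|R_2|\le\frac{2}{64}\sqrt{\frac{125}{64}}\;133\,x<6x .
\end{equation}
Together with Eq. (\ref{R3}), this proves Eq. (\ref{bound}).

\begin{thebibliography}{99}
\bibitem{Casimir} H. B. G. Casimir, Proc. K. Ned. Akad. Wet. \textbf{51}, 793 (1948).
\bibitem{Moore} G. T. Moore, J. Math. Phys. \textbf{11}, 2679 (1970).
\bibitem{Fulling} S. A. Fulling and P. C. W. Davies, Proc. R. Soc. Lond. A \textbf{348}, 393 (1976).
\bibitem{Dodonov} V. V. Dodonov, Physics \textbf{2}, 67 (2020).
\bibitem{Golestanian} R. Golestanian and M. Kardar, Phys. Rev. Lett. \textbf{78}, 3421 (1997).
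\bibitem{Wang} J. Wang, \emph{Inspiraling Corrugation-Induced Quantum Effects on Neutron Star Binary Plane}, arXiv:2111.07230.
\bibitem{Birula} I. Bialynicki-Birula and Z. Bialynicka-Birula, arXiv:0804.0928.
\bibitem{Rahvar} S. Rahvar, arXiv:2606.17178.
\bibitem{Franchino} S. A. Franchino-Vi\~nas, N. Varacalli, and O. Zanusso, arXiv:2608.25540.
\bibitem{Kanno} S. Kanno, J. Soda, and A. Taniguchi, arXiv:2508.17947.
\bibitem{Das} A. Das, M. Parikh, F. Wilczek, and R. Wutte, \emph{Squeezed States in Gravity}, arXiv:2512.20601.
\bibitem{Donoghue} J. F. Donoghue, Phys. Rev. D \textbf{50}, 3874 (1994).
\bibitem{Haba} Z. Haba and H. Kleinert, Int. J. Mod. Phys. A \textbf{17}, 3729 (2002).
\bibitem{Parikh} M. Parikh, F. Wilczek, and G. Zahariade, Phys. Rev. D \textbf{104}, 046021 (2021).
\bibitem{Angeli} O. Angeli, A. Gundhi, and A. Bassi, arXiv:2608.06121.
\bibitem{Blas} D. Blas and A. C. Jenkins, Phys. Rev. D \textbf{105}, 064021 (2022).
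\bibitem{Caputo} A. Caputo, G. M. Tomaselli, and C. Hamilton, arXiv:2607.12011.
\bibitem{Fischer} U. R. Fischer, \emph{Transition probabilities for a Rydberg atom in the field of a gravitational wave}, arXiv:2412.02378.
\bibitem{Savvidy} G. Savvidy and P. Savvidis, arXiv:2605.11278.
\bibitem{Marshall} T. W. Marshall and P. Claverie, J. Math. Phys. \textbf{21}, 1819 (1980).
\bibitem{Sands} M. Sands, Phys. Rev. \textbf{97}, 470 (1955).
\bibitem{Sokolov} A. A. Sokolov and I. M. Ternov, \emph{Synchrotron Radiation} (Pergamon, Oxford, 1968).
\bibitem{Bell} J. S. Bell and J. M. Leinaas, Nucl. Phys. B \textbf{212}, 131 (1983); \textbf{284}, 488 (1987).
\bibitem{Goldberger} W. D. Goldberger and A. Ross, Phys. Rev. D \textbf{81}, 124015 (2010).
\bibitem{PM} P. C. Peters and J. Mathews, Phys. Rev. \textbf{131}, 435 (1963).
\bibitem{Peters} P. C. Peters, Phys. Rev. \textbf{136}, B1224 (1964).
\bibitem{Feynman} R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) \textbf{24}, 118 (1963).
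\bibitem{Galley} C. R. Galley and M. Tiglio, Phys. Rev. D \textbf{79}, 124027 (2009).
\bibitem{Blanchet} L. Blanchet and G. Sch\"afer, Class. Quantum Grav. \textbf{10}, 2699 (1993).
\bibitem{Rieth} R. Rieth and G. Sch\"afer, Class. Quantum Grav. \textbf{14}, 2357 (1997).
\bibitem{Gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\end{thebibliography}

\end{document}
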